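\documentclass[oneside,a4paper]{amsart}
\usepackage[left=3cm,right=2.5cm,top=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ap}{\mathcal{A}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Bog}{Bog}

\begin{document}

\title[Very weak solutions without Lipschitz truncation]{Steady very weak solutions for non-Newtonian fluids without Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
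M\^indril\u{a} and Schwarzacher proved existence and weighted estimates for steady flows of non-Newtonian fluids with forcing below the duality exponent. We give a short proof of their result. The equation is tested with a fixed linear projection of weight times gradient, and the error is a commutator. It is small by the Schwarz lemma, which gives the estimates. It is compact by Rellich's theorem, which identifies the non-linear limit. No Lipschitz truncation, Whitney covering, inverse curl or biting div--curl lemma is needed. With the convective term the argument works for all $p>\frac95$ and requires no strong monotonicity.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $1<p<\infty$ and $p'=\frac{p}{p-1}$. We study the steady flow of an incompressible fluid driven by a force that is too rough for the energy method. Given $f:\Omega\to\R^{3\times3}$, we look for a velocity $u$ and a pressure $\pi$ such that
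\begin{equation}\label{eq:NS}
\dv(u\otimes u)-\dv A(x,\varepsilon u)+\nabla\pi=-\dv f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
or, when inertia is neglected,
\begin{equation}\label{eq:St}
-\dv A(x,\varepsilon u)+\nabla\pi=-\dv f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
Here $\varepsilon u$ is the symmetric part of $\nabla u$. Throughout, $A:\Omega\times\R^{3\times3}\to\R^{3\times3}$ is a Carath\'eodory function, and there are constants $C_1,C_2>0$, $C_3\ge0$ with
\begin{align}
A(x,z)\cdot z&\ge C_1|z|^p-C_3,\label{eq:coerc}\\
|A(x,z)|&\le C_2|z|^{p-1}+C_3^{1/p'},\label{eq:growth}\\
(A(x,z_1)-A(x,z_2))\cdot(z_1-z_2)&\ge0\label{eq:mon}
\end{align}
for almost every $x$ and all matrices $z,z_1,z_2$. The standard example is the power law $A(x,z)=|z|^{p-2}z$.

If $f\in L^q(\Omega)$ with $q<p'$, one expects only $\nabla u\in L^{q(p-1)}(\Omega)$, so $u$ is not an admissible test function. We use the following notion of solution.

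\begin{definition}
Let $u\in W^{1,1}_0(\Omega)$ with $\dv u=0$, and let $|\varepsilon u|^{p-1},\pi\in L^1(\Omega)$. The pair $(u,\pi)$ is a \textbf{very weak solution} of \eqref{eq:St} if
\begin{equation}\label{eq:weak}
\int_\Omega A(\cdot,\varepsilon u)\cdot\varepsilon\varphi-\pi\dv\varphi\dx=\int_\Omega f\cdot\nabla\varphi\dx\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}
It is a very weak solution of \eqref{eq:NS} if $u\in L^2(\Omega)$ and \eqref{eq:weak} holds with $f+u\otimes u$ in place of $f$.
\end{definition}

For systems of $p$-Laplace type, estimates below the natural exponent go back to Iwaniec \cite{Iwa} and Iwaniec and Sbordone \cite{IS}, who used the Hodge decomposition, and to Lewis \cite{Lew}, who used Lipschitz truncation. Existence came later. Bul\'i\v{c}ek, Diening and Schwarzacher \cite{BDS} observed that a weight built from the maximal function of $f$ restores the duality between stress and gradient. This idea was carried over to $p$-growth in \cite{BS}, and to asymptotically linear Stokes systems in \cite{BBS}.

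The systems \eqref{eq:NS} and \eqref{eq:St} were treated by M\^indril\u{a} and Schwarzacher \cite{MS}. They construct a weighted inverse of the curl. From it and a Whitney covering they build a solenoidal truncation with zero boundary values, in the spirit of \cite{BrDS}; see \cite{Sch} for another solenoidal truncation on $\R^3$. Their estimate follows by truncating at every level of the weight and integrating over the levels. They identify the limit with the solenoidal, weighted, biting div--curl lemma of \cite{BBS}, whose proof rests on a further Lipschitz truncation.

We replace all of these steps by one family of test functions, $P(w\nabla v)$. Here $w$ is a weight and $P$ is a fixed linear operator that maps matrix fields to solenoidal vector fields. For Theorem~\ref{thm:St} we quote only textbook results and the weighted bound for the Bogovski\u{\i} operator.

\subsection*{Outline of the paper} Section~\ref{sec:main} contains the statements, and Section~\ref{sec:pre} the notation and the quoted results. The a-priori estimates are derived in Section~\ref{sec:apriori}, and the solutions are constructed in Section~\ref{sec:ex}. The operator $P$ is written down in the appendix. Subsections~\ref{sub:NS} and~\ref{sub:two} concern the convective term and are not needed for Theorem~\ref{thm:St}.

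\section{Main results}\label{sec:main}
\noindent
Let $M$ be the uncentred Hardy--Littlewood maximal operator. For $f\in L^q(\Omega)$ with $1<q\le p'$ we put
\begin{equation}\label{eq:omega}
h:=M\big((|f|+1)\chi_\Omega\big),\qquad \omega:=h^{q-p'},\qquad N:=\int_\Omega|f|^q\dx+1 .
\end{equation}
The quantity to be estimated is
\[
\mathcal E(u,\pi):=\int_\Omega|\nabla u|^{q(p-1)}+|\pi|^q+\big(|\nabla u|^p+|\pi|^{p'}\big)\,\omega\dx .
\]

\subsection{Existence and a-priori estimates for the $p$-Stokes system}
The main theorem is \cite[Theorem~2.1]{MS}.

\begin{theorem}\label{thm:St}
Let $1<p<\infty$ and assume \eqref{eq:coerc}--\eqref{eq:mon}. There is $\delta_0=\delta_0(p,\Omega,C_1,C_2)>0$ such that for all $q\in[p'-\delta_0,p']$ and $f\in L^q(\Omega)$ the system \eqref{eq:St} has a very weak solution $(u,\pi)\in W^{1,q(p-1)}_{0,\dv}(\Omega)\times L^q_0(\Omega)$ with
\[
\mathcal E(u,\pi)\le c(p,q,\Omega,C_1,C_2,C_3)\,N .
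\]
\end{theorem}

\subsection{Existence and a-priori estimates for the $p$-Navier--Stokes system, $p>\frac95$}
The same test functions control the convective term.

\begin{theorem}\label{thm:NS}
Let $p>\frac95$, assume \eqref{eq:coerc}--\eqref{eq:mon}, and let $\gamma\ge1$ satisfy $\gamma>\frac2{p-1}$. There is $\delta_1=\delta_1(p,\gamma,\Omega,C_1,C_2)>0$ such that for all $q\in[p'-\delta_1,p']$ and $f\in L^q(\Omega)$ the system \eqref{eq:NS} has a very weak solution $(u,\pi)\in W^{1,q(p-1)}_{0,\dv}(\Omega)\times L^q_0(\Omega)$ with
\[
\mathcal E(u,\pi)\le c(p,q,\gamma,\Omega,C_1,C_2,C_3)\,N^\gamma .
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.2]{MS}. That theorem assumes $p>2$ and the lower bound $C_1|z_1-z_2|^p-C_3$ for the left-hand side of \eqref{eq:mon}. Together with \eqref{eq:growth}, this bound implies \eqref{eq:coerc} with other constants. The exponent of $N$ obtained there is at least $\frac1{p-2}$ for $2<p<3$ and at least $1$ for $p>3$, and these two values are admissible choices of $\gamma$. For $p=3$ no exponent is specified there, and our proof gives $p'/q$. In both papers the range of $q$ is inherited from the Stokes estimate, so it depends on the structure constants. The case $p<2$ is left open in \cite{MS}.
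\end{remark}

\subsection{Existence and a-priori estimates for the Navier--Stokes system, $p=2$}
The range of $q$ becomes explicit if, for some $\nu>0$,
\begin{equation}\label{eq:lin}
\lim_{|z|\to\infty}\frac{|A(x,z)-\nu z|}{|z|}=0\qquad\text{uniformly in }x .
\end{equation}
The next statement is \cite[Theorem~2.4]{MS}, without the assumption on $\partial_zA$ made there.

\begin{theorem}\label{thm:two}
Let $p=2$, let $\Omega$ be of class $C^1$, and assume \eqref{eq:coerc}--\eqref{eq:mon} and \eqref{eq:lin}. For all $q\in[\frac{12}7,2]$ and $f\in L^q(\Omega)$ the system \eqref{eq:NS} has a very weak solution $(u,\pi)\in W^{1,q}_{0,\dv}(\Omega)\times L^q_0(\Omega)$ with $\mathcal E(u,\pi)\le C$. The constant $C$ depends only on $N$, $q$, $\Omega$, $C_1,C_2,C_3$ and \eqref{eq:lin}.
\end{theorem}

\subsection{A solenoidal projection with zero boundary values}
The following operator takes the place of the truncation \cite[Theorem~2.6]{MS}, which we neither use nor reprove. The notation is explained in Section~\ref{sec:pre}.

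\begin{proposition}\label{pro:P}
There is a linear operator $P$ that maps $L^r(\Omega;\R^{3\times3})$ into $W^{1,r}_{0,\dv}(\Omega)$ for every $1<r<\infty$ and satisfies
\[
P\nabla v=v\quad\text{for }v\in W^{1,r}_{0,\dv}(\Omega),\qquad
\norm{\nabla PF}_{r,w}\le c(r,\Omega,[w]_{\Ap_r})\norm{F}_{r,w}\quad\text{for }w\in\Ap_r .
\]
\end{proposition}

We write
\[
RF:=F-\nabla PF .
\]
The operator $R$ obeys the same bounds as $\nabla P$ and vanishes on gradients of solenoidal fields with zero boundary values. For such a field $v$ the error $R(w\nabla v)=R(w\nabla v)-wR(\nabla v)$ is therefore a commutator. We show that it is small (Lemma~\ref{lem:small}) and compact (Lemma~\ref{lem:compact}).

The idea of testing with a projection and bounding the error by the Schwarz lemma is due to Iwaniec and Sbordone \cite{Iwa,IS}, who project $|\nabla u|^{-\delta}\nabla u$; see also Rochberg and Weiss \cite{RW}. Conjugation with complex powers of a weight comes from Coifman, Rochberg and Weiss \cite{CRW}. The weight $\omega$ and the use of Minty's trick in $L^p_\omega$ come from \cite{BDS,BS}. Our contribution is to combine these ideas in a linear argument that is uniform over a whole class of weights. This uniformity makes $|\nabla u_k|^p\omega$ equi-integrable for the approximate solutions $u_k$, and that is why no biting lemma is needed.

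\section{Notations and preliminary results}\label{sec:pre}
\subsection{Notation}
Functions on $\Omega$ are extended by zero. We write $\norm{g}_{r,w}=(\int_\Omega|g|^rw\dx)^{1/r}$ for the norm of $L^r_w=L^r_w(\Omega)$ and omit $w$ if $w=1$. The space $L^r_0(\Omega)$ consists of the functions in $L^r(\Omega)$ with mean value zero, and
\[
V^r:=W^{1,r}_{0,\dv}(\Omega)=\{v\in W_0^{1,r}(\Omega;\R^3):\dv v=0\}.
\]
A weight $w$ on $\R^3$ belongs to the Muckenhoupt class $\Ap_r$ if
\[
[w]_{\Ap_r}:=\sup_B\fint_Bw\dx\,\Big(\fint_Bw^{-1/(r-1)}\dx\Big)^{r-1}<\infty ,
\]
where $B$ runs over all balls. Constants depend on $w$ only through an upper bound for $[w]_{\Ap_r}$. The constant $c$ may depend on the data listed in the theorems, but never on $f$.

For a matrix field $F$ with symmetric part $F^{\rm s}$, let $S(F)$ be the symmetric part of $A(\cdot,F^{\rm s})$. Then $A(\cdot,\varepsilon u)\cdot\varepsilon\varphi=S(\nabla u)\cdot\nabla\varphi$, the map $S$ is monotone, and
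\begin{equation}\label{eq:S}
S(F)\cdot F\ge C_1|F^{\rm s}|^p-C_3,\qquad |S(F)|\le C_2|F|^{p-1}+C_3^{1/p'} .
\end{equation}

We abbreviate $s:=q(p-1)$. On $\Omega$ we have $h\ge|f|+1$ almost everywhere, so $0<\omega\le1$. Moreover,
\begin{equation}\label{eq:elem}
\int_\Omega(|f|+1)^{p'}\omega\dx\le\int_\Omega h^q\dx\le cN,\qquad t^q\le t^{p'}\omega+h^q\quad\text{for all }t\ge0 .
\end{equation}
The first part is the maximal theorem, and the second follows by distinguishing $t\le h$ from $t>h$. In particular $L^{p'}_\omega\hookrightarrow L^q$ and $L^p_\omega\hookrightarrow L^s$.

\subsection{Preliminary results}\mbox{}

{\bf Weighted norm inequalities.} Let $1<r<\infty$ and $w\in\Ap_r$. Then $M$ is bounded on $L^r_w(\R^3)$. So is convolution with any distribution that is homogeneous of degree $-3$ and smooth away from the origin \cite[Chapter~V]{Stein}. Since $\Delta v=2\dv\varepsilon v$ in $\R^3$ for $v\in V^r$, this includes Korn's inequality
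\begin{equation}\label{eq:Korn}
\norm{\nabla v}_{r,w}\le c\norm{\varepsilon v}_{r,w}\qquad\text{for }v\in V^r .
\end{equation}

{\bf A class of weights.} For $\theta>0$ let $\W_\theta$ be the set of all weights
\[
w=(Mg_1)^a(Mg_2)^b,\qquad |a|,|b|\le\theta,
\]
where $g_i\in L^1_{\rm loc}(\R^3)$ and $0<Mg_i<\infty$ almost everywhere. With $\tau:=\frac13\min\{1,p-1\}$ we have
\begin{equation}\label{eq:W}
[w]_{\Ap_p}\le c(p)\qquad\text{for all }w\in\W_\tau .
\end{equation}
Indeed, let $m_i$ be the essential infimum of $Mg_i$ on a ball $B$. The theorem of Coifman and Rochberg \cite{CR} states that $\fint_B(Mg_i)^t\dx\le c\,m_i^t$ for $0\le t\le\frac23$, with an absolute constant. For $t<0$ this is trivial. By the Cauchy--Schwarz inequality, $\fint_Bw^t\dx\le c\,(m_1^am_2^b)^t$ for $t=1$ and $t=-\frac1{p-1}$, which is \eqref{eq:W}.

{\bf The Bogovski\u{\i} operator.} There is a linear operator $\Bog$ that maps $L^r(\Omega)$ into $W^{1,r}_0(\Omega;\R^3)$ for every $1<r<\infty$, vanishes on constants, and satisfies
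\begin{equation}\label{eq:Bog}
\dv\Bog\psi=\psi-\fint_\Omega\psi\dx,\qquad \norm{\nabla\Bog\psi}_{r,w}\le c\norm{\psi}_{r,w}\quad\text{for }w\in\Ap_r .
\end{equation}
For $\psi$ with mean value zero this is \cite[Theorem~5.2]{DRS}. In general one first subtracts the mean value, which is bounded by $cM\psi$ on $\Omega$.

{\bf Energy solutions.} Let $g\in L^{p'}(\Omega)$. We call $u\in V^p$ an \emph{energy solution} of \eqref{eq:St} with right-hand side $g$ if
\begin{equation}\label{eq:energy}
\int_\Omega S(\nabla u)\cdot\nabla\varphi\dx=\int_\Omega g\cdot\nabla\varphi\dx
\end{equation}
for all $\varphi\in V^p$. For \eqref{eq:NS} we assume $p>\frac95$ and replace $g$ by $g+u\otimes u$. Then $2p'<\frac92$, the embedding $V^p\subset L^{9/2}$ is compact, and
\begin{equation}\label{eq:skew}
\int_\Omega(\varphi\otimes u)\cdot\nabla\varphi\dx=\frac12\int_\Omega u\cdot\nabla|\varphi|^2\dx=0\qquad\text{for }u,\varphi\in V^p .
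\end{equation}
In both cases energy solutions exist, by the theory of monotone and pseudo-monotone operators \cite[Chapter~2]{Lions}.

{\bf The linear Stokes system.} The following is used only for Theorem~\ref{thm:two}. Let $\Omega$ be of class $C^1$, $1<r<\infty$ and $w\in\Ap_r$. Let $v\in V^2$ and $F\in L^2(\Omega)$ satisfy $\nabla v,F\in L^r_w$ and $\int_\Omega(\varepsilon v-F)\cdot\nabla\varphi\dx=0$ for all $\varphi\in V^2$. Then, by \cite[Lemma~3.2]{BBS},
\begin{equation}\label{eq:L}
\norm{\nabla v}_{r,w}\le c\norm F_{r,w}.
\end{equation}

\section{A-priori estimates}\label{sec:apriori}
\subsection{A-priori estimates for \eqref{eq:St}}
We begin with the smallness of the commutator.

\begin{lemma}\label{lem:small}
Let $0<\theta\le\frac{\tau}{2p}$, and let $w\in\W_\theta$ be such that $\log w$ is bounded on $\Omega$. Then
\[
\norm{w^{-1}R(w\nabla v)}_{p,w}\le c(p,\Omega)\,\theta\,\norm{\nabla v}_{p,w}\qquad\text{for all }v\in V^p .
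\]
\end{lemma}

\begin{proof}
Extend $R$ complex-linearly. Since $\log w$ is bounded on $\Omega$,
\[
\Phi(z):=w^{-z}R(w^z\nabla v)
\]
is an entire function with values in $L^p_w$, and $\Phi(0)=R\nabla v=0$. Let $\rho:=\frac{\tau}{2p\theta}\ge1$. For $|z|\le\rho$ the weight $\tilde w:=w^{1-p\operatorname{Re}z}$ lies in $\W_{\theta+\tau/2}\subset\W_\tau$. By \eqref{eq:W} and Proposition~\ref{pro:P},
\[
\norm{\Phi(z)}_{p,w}=\norm{R(w^z\nabla v)}_{p,\tilde w}\le c\norm{w^z\nabla v}_{p,\tilde w}=c\norm{\nabla v}_{p,w}.
\]
The Schwarz lemma gives $\norm{\Phi(1)}_{p,w}\le c\rho^{-1}\norm{\nabla v}_{p,w}$.
\end{proof}

\begin{proposition}\label{pro:apriori}
There is $\delta_0=\delta_0(p,\Omega,C_1,C_2)\in(0,\frac\tau{2p}]$ with the following property. Let $w\in\W_{\delta_0}$ with $\log w$ bounded on $\Omega$, and let $u\in V^p$ and $g\in L^{p'}(\Omega)$. If \eqref{eq:energy} holds for the single function $\varphi=P(w\nabla u)$, then
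\[
\int_\Omega|\nabla u|^pw\dx\le c\int_\Omega(|g|+1)^{p'}w\dx .
\]
\end{proposition}

\begin{proof}
Let $X:=\norm{\nabla u}_{p,w}<\infty$. By Lemma~\ref{lem:small} we have $\nabla\varphi=w(\nabla u-e)$ with $\norm e_{p,w}\le c_0\delta_0X$, where $c_0=c_0(p,\Omega)$. Thus \eqref{eq:energy} reads
\[
\int_\Omega S(\nabla u)\cdot\nabla u\,w\dx=\int_\Omega S(\nabla u)\cdot e\,w\dx+\int_\Omega g\cdot(\nabla u-e)\,w\dx .
\]
By \eqref{eq:S}, \eqref{eq:Korn} and H\"older's inequality there is $c_1=c_1(p)>0$ such that
\[
c_1C_1X^p\le c_0C_2\delta_0X^p+c\,\norm{|g|+1}_{p',w}X+C_3\int_\Omega w\dx .
\]
Choose $\delta_0$ with $c_0C_2\delta_0\le\frac12c_1C_1$ and apply Young's inequality.
\end{proof}

The second factor allowed in $\W_\theta$ lets us localize this estimate to an arbitrary measurable set. Note that $q\ge p'-\delta_0$ implies $q>1$ and $s>1$.

\begin{corollary}\label{cor:E}
Let $q\in[p'-\delta_0,p']$ and $f\in L^q(\Omega)$, and let $\omega$ be given by \eqref{eq:omega}. Let $u$ be an energy solution of \eqref{eq:St} with right-hand side $g\in L^{p'}(\Omega)$. Then for all measurable $E\subset\Omega$, with $c$ independent of $E$,
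\begin{equation}\label{eq:E}
\int_E|\nabla u|^p\omega\dx\le c\int_\Omega(|g|+1)^{p'}(M\chi_E)^{\delta_0}\,\omega\dx .
\end{equation}
\end{corollary}

\begin{proof}
We may assume $|E|>0$. Then $M\chi_E$ is bounded away from zero on $\Omega$, is at most $1$, and equals $1$ almost everywhere on $E$. The functions $h_n:=M(\min\{|f|+1,n\}\chi_\Omega)$ increase to $h$ and satisfy $1\le h_n\le n$ on $\Omega$. Apply Proposition~\ref{pro:apriori} with $w=h_n^{q-p'}(M\chi_E)^{\delta_0}$ and let $n\to\infty$, using dominated convergence.
\end{proof}

\subsection{A-priori estimates for \eqref{eq:NS}: the case $p>\frac95$}\label{sub:NS}
Here we choose the weight close to $1$. The test function is then close to $u$, and the convective term almost cancels.

\begin{proposition}\label{pro:NS}
Let $p>\frac95$ and $\gamma>\frac2{p-1}$. There is $\delta_1\in(0,\delta_0]$ such that for $q\in[p'-\delta_1,p']$ every energy solution of \eqref{eq:NS} with right-hand side $f\in L^\infty(\Omega)$ satisfies $\norm u_{9/2}^{2p'}\le cN^\gamma$.
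\end{proposition}

\begin{proof}
Put $r:=\frac12(p+\frac95)$ and $\sigma:=\frac59-\frac1r\in(0,1)$. Let $\delta:=p'-q\le\delta_0$ be so small that $s\ge r$. Write $Y:=\norm{\nabla u}_r$ and $H:=\norm h_q$. Since $\norm u_{9/2}\le cY$, we may assume $Y\ge1$. For $t\ge1$ let
\[
w:=\Big(1+\frac h{tH}\Big)^{-\delta}.
\]
The bracket is the maximal function of $1+(tH)^{-1}(|f|+1)\chi_\Omega$, so Proposition~\ref{pro:apriori} applies to $w$. We have
\[
Y\le c\norm{\nabla u}_{p,w},\qquad \norm{|f|+1}_{p',w}\le t^\delta H,\qquad \norm{1-w}_{1/\sigma}\le ct^{-\sigma}.
\]
The first bound is H\"older's inequality, because the bracket is bounded in $L^q(\Omega)$ and $r\le s$. The second follows from $w\le(tH/h)^\delta$, and the third from $0\le1-w\le\min\{1,h/(tH)\}$.

Let $\varphi:=P(w\nabla u)$. Then $u-\varphi=P((1-w)\nabla u)$, and the inequalities of Sobolev and H\"older give
\[
\norm{u-\varphi}_{9/2}\le c\norm{(1-w)\nabla u}_{9/5}\le ct^{-\sigma}Y .
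\]
By \eqref{eq:skew}, this $\varphi$ satisfies \eqref{eq:energy} with $g=f+(u-\varphi)\otimes u$. Since $w\le1$ and $2p'<\frac92$, Proposition~\ref{pro:apriori} yields
\[
Y^{p-1}\le c_*\big(t^\delta H+t^{-\sigma}Y^2\big),
\]
with $c_*\ge1$ independent of $t$. Choose $t$ by $t^\sigma=2c_*Y^{(3-p)_+}$. Then the last term is at most $\frac12Y^{p-1}$, and hence
\[
Y^\mu\le cH,\qquad \mu:=p-1-\delta\,\frac{(3-p)_+}\sigma .
\]
For small $\delta$ we have $\mu>0$, and $H^q\le cN$ gives $Y^{2p'}\le cN^{2p'/(q\mu)}$. This exponent tends to $\frac2{p-1}<\gamma$ as $\delta\to0$.
\end{proof}

\subsection{A-priori estimates for \eqref{eq:NS}: the case $p=2$}\label{sub:two}
Under \eqref{eq:lin} the system is a small perturbation of the linear Stokes system. The splitting of $f$ in part (b) below is taken from \cite{MS}.

\begin{proposition}\label{pro:two}
Under the assumptions of Theorem~\ref{thm:two} the following holds.
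\begin{enumerate}
\item[(a)] Corollary~\ref{cor:E} is valid with $\delta_0=\frac27$.
\item[(b)] Every energy solution of \eqref{eq:NS} with right-hand side $f\in L^\infty(\Omega)$ satisfies $\norm{\nabla u}_{12/7}\le C$, where $C$ depends on $f$ only through an upper bound for $\norm f_{12/7}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<\kappa\le\frac\nu4$, and choose $L>0$ such that $|A(x,z)-\nu z|\le\kappa|z|$ for $|z|\ge L$. Given $u\in V^2$, let $D:=S(\nabla u)-\nu\varepsilon u$. Define linear maps $\beta(x)$ on $\R^{3\times3}$ by $\beta F:=|\nabla u|^{-2}(\nabla u\cdot F)D$ where $|\varepsilon u|\ge L$, and by $\beta:=0$ elsewhere. Then
\[
S(\nabla u)=\nu\varepsilon u+\beta\nabla u+D_0,\qquad |\beta F|\le\kappa|F|,\qquad |D_0|\le c .
\]
By the Lax--Milgram lemma, for each $F\in L^2(\Omega)$ there is a unique $v\in V^2$ with
\begin{equation}\label{eq:pert}
\int_\Omega(\nu\varepsilon v+\beta\nabla v)\cdot\nabla\varphi\dx=\int_\Omega F\cdot\nabla\varphi\dx\qquad\text{for all }\varphi\in V^2 .
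\end{equation}
We apply \eqref{eq:L} and absorb the term containing $\beta$, fixing $\kappa=\kappa(\nu,\Omega)$ small. This gives $\norm{\nabla v}_{r,w}\le c\norm F_{r,w}$ for $w=1$ and $r\in\{\frac32,\frac{12}7\}$, and also for $r=2$ and every $w\in\W_{1/3}$ that is bounded on $\Omega$.

(a) The solution $u$ satisfies \eqref{eq:pert} with $F=g-D_0$. Take $r=2$ and $w=\omega\,(M\chi_E)^{2/7}$.

(b) For $\lambda>0$ let $v$ solve \eqref{eq:pert} with $F=f\chi_{\{|f|>\lambda\}}$. Then
\[
\norm v_4\le c\norm{\nabla v}_{12/7}\le c\norm f_{12/7},\qquad
\norm v_3\le c\norm{f\chi_{\{|f|>\lambda\}}}_{3/2}\le c\lambda^{-1/7}\norm f_{12/7}^{8/7}.
\]
The difference $\tilde u:=u-v$ solves \eqref{eq:pert} with $F=f\chi_{\{|f|\le\lambda\}}-D_0+u\otimes u$. We test with $\tilde u$. By \eqref{eq:skew} we may replace $u\otimes u$ by $v\otimes u=v\otimes v+v\otimes\tilde u$, so that
\[
\tfrac\nu4\norm{\nabla\tilde u}_2\le c(\lambda+1)+\norm v_4^2+c\norm v_3\norm{\nabla\tilde u}_2 .
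\]
The last term is absorbed when $\lambda$ is large in terms of $\norm f_{12/7}$. This bounds $\nabla u=\nabla v+\nabla\tilde u$ in $L^{12/7}$.
\end{proof}

\section{Existence of very weak solutions}\label{sec:ex}
\noindent
We now prove Theorems~\ref{thm:St}, \ref{thm:NS} and~\ref{thm:two}. In each case $q>1$, $s>1$, the estimate \eqref{eq:E} is available, and both $\omega$ and $\omega^{1-p}$ lie in $\W_\tau$.

\subsection{The approximating system}
Let $f_k:=f\chi_{\{|f|\le k\}}$, and let $u_k$ be an energy solution of \eqref{eq:St} or \eqref{eq:NS} with right-hand side $f_k$. Then $u_k$ satisfies \eqref{eq:energy} and \eqref{eq:E} with the right-hand side
\[
g_k:=f_k\quad\text{for \eqref{eq:St}},\qquad g_k:=f_k+u_k\otimes u_k\quad\text{for \eqref{eq:NS}}.
\]
The sequence $(g_k)$ is bounded in $L^{p'}_\omega$ by \eqref{eq:elem} and, for \eqref{eq:NS}, by Proposition~\ref{pro:NS} or~\ref{pro:two}(b). Hence \eqref{eq:E} with $E=\Omega$ bounds $\nabla u_k$ in $L^p_\omega$. Along a subsequence,
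\[
u_k\rightharpoonup u\ \text{ in }V^s\text{ and a.e.},\qquad \nabla u_k\rightharpoonup\nabla u\ \text{ in }L^p_\omega,\qquad S(\nabla u_k)\rightharpoonup\overline S\ \text{ in }L^{p'}_\omega .
\]
With $g:=f$ for \eqref{eq:St} and $g:=f+u\otimes u$ for \eqref{eq:NS}, we have
\begin{equation}\label{eq:g}
g_k\to g\qquad\text{strongly in }L^{p'}_\omega .
\end{equation}
For \eqref{eq:St} this is dominated convergence. For \eqref{eq:NS} it suffices, by Vitali's theorem, to bound $u_k$ in $L^\ell_\omega$ for some $\ell>2p'$. In Theorem~\ref{thm:NS} we take $\ell=\frac92$. In Theorem~\ref{thm:two} we take $\ell=\frac{14}3$ and use Hedberg's inequality \cite{Hed},
\[
|u_k|\le c\norm{\nabla u_k}_{12/7}^{4/7}\,(M\nabla u_k)^{3/7},
\]
together with the boundedness of $M$ on $L^2_\omega$.

Next, let $G_k:=S(\nabla u_k)-g_k$. We claim that
\begin{equation}\label{eq:equi}
\text{the functions }|G_k|^{p'}\omega\text{ are equi-integrable on }\Omega .
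\end{equation}
The functions $(|g_k|+1)^{p'}\omega$ are equi-integrable by \eqref{eq:g}. Moreover $M\chi_E\le1$ and $|\{M\chi_E>\lambda\}|\le c|E|/\lambda$ for all $\lambda>0$. So the right-hand side of \eqref{eq:E} tends to zero as $|E|\to0$, uniformly in $k$. Together with \eqref{eq:S} this proves \eqref{eq:equi}.

\subsection{Establishing the non-linearity}
We now use the compactness of the commutator.

\begin{lemma}\label{lem:compact}
Let $1<r<s$, $w\in L^\infty(\Omega)$ and $v_k\rightharpoonup0$ in $V^s$. Then $R(w\nabla v_k)\to0$ in $L^r(\Omega)$.
\end{lemma}

\begin{proof}
Let $\eta\in C_0^\infty(\Omega)$ and $\psi_k:=\eta v_k-\Bog(v_k\cdot\nabla\eta)\in V^s$. By Rellich's theorem, $\nabla\psi_k-\eta\nabla v_k\to0$ in $L^s$. Since $R\nabla\psi_k=0$,
\[
\limsup_{k\to\infty}\norm{R(w\nabla v_k)}_r\le c\limsup_{k\to\infty}\norm{w\nabla v_k-\nabla\psi_k}_r\le c\norm{w-\eta}_{\frac{rs}{s-r}}\sup_k\norm{\nabla v_k}_s .
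\]
The right-hand side can be made arbitrarily small by the choice of $\eta$.
\end{proof}

Let $v_k:=u_k-u$. The fields $\omega\nabla v_k$ are bounded in $L^p_{\omega^{1-p}}\subset L^p$. Hence $P(\omega\nabla v_k)\in V^p$ is an admissible test function for $u_k$, and we obtain
\[
\int_\Omega G_k\cdot\nabla v_k\,\omega\dx=\int_\Omega G_k\cdot e_k\,\omega\dx,\qquad e_k:=\omega^{-1}R(\omega\nabla v_k).
\]
The sequence $(e_k)$ is bounded in $L^p_\omega$, because $R$ is bounded on $L^p_{\omega^{1-p}}$. It tends to zero in measure by Lemma~\ref{lem:compact}. For every $\lambda>0$,
\[
\Big|\int_\Omega G_k\cdot e_k\,\omega\dx\Big|\le\lambda\norm{G_k}_{1,\omega}+\norm{G_k\chi_{\{|e_k|>\lambda\}}}_{p',\omega}\norm{e_k}_{p,\omega},
\]
and the last term tends to zero by \eqref{eq:equi}. Thus $\int_\Omega G_k\cdot\nabla v_k\,\omega\dx\to0$. Also $\int_\Omega g_k\cdot\nabla v_k\,\omega\dx\to0$ by \eqref{eq:g}. Therefore
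\[
\int_\Omega S(\nabla u_k)\cdot\nabla u_k\,\omega\dx\to\int_\Omega\overline S\cdot\nabla u\,\omega\dx .
\]

Minty's trick finishes the argument. For every $F\in L^p_\omega$, monotonicity gives
\[
0\le\lim_{k\to\infty}\int_\Omega(S(\nabla u_k)-S(F))\cdot(\nabla u_k-F)\,\omega\dx=\int_\Omega(\overline S-S(F))\cdot(\nabla u-F)\,\omega\dx .
\]
Take $F=\nabla u-tF_0$ with an arbitrary $F_0\in L^p_\omega$, divide by $t$ and let $t\downarrow0$. It follows that $\overline S=S(\nabla u)$.

\subsection{Existence and estimates for the pressure}
We have shown that $G_k\rightharpoonup G:=S(\nabla u)-g$ in $L^{p'}_\omega$, and hence in $L^q$. As $V^{q'}\subset V^p$, we get $\int_\Omega G\cdot\nabla\varphi\dx=0$ for all $\varphi\in V^{q'}$. Define $\pi\in L^q_0(\Omega)$ by
\[
\int_\Omega\pi\psi\dx=\int_\Omega G\cdot\nabla\Bog\psi\dx\qquad\text{for }\psi\in L^{q'}(\Omega).
\]
If $\varphi\in C_0^\infty(\Omega)$, then $\varphi-\Bog\dv\varphi\in V^{q'}$, so $\int_\Omega G\cdot\nabla\varphi\dx=\int_\Omega\pi\dv\varphi\dx$. Thus $(u,\pi)$ is a very weak solution.

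By \eqref{eq:Bog} with the weight $\omega^{1-p}$,
\[
\Big|\int_\Omega\pi\psi\dx\Big|\le c\norm G_{p',\omega}\norm\psi_{p,\omega^{1-p}},
\]
and duality gives $\norm\pi_{p',\omega}\le c\norm G_{p',\omega}$. Passing to the limit in \eqref{eq:E} with $E=\Omega$, we conclude that
\[
\int_\Omega\big(|\nabla u|^p+|\pi|^{p'}\big)\omega\dx\le c\int_\Omega(|g|+1)^{p'}\omega\dx .
\]
Finally, \eqref{eq:elem} with $t=|\nabla u|^{p-1}$ and $t=|\pi|$ gives
\[
\mathcal E(u,\pi)\le cN\quad\text{for \eqref{eq:St}},\qquad \mathcal E(u,\pi)\le cN+c\norm u_{2p'}^{2p'}\quad\text{for \eqref{eq:NS}}.
\]
The first bound proves Theorem~\ref{thm:St}. The second proves Theorems~\ref{thm:NS} and~\ref{thm:two}, by Fatou's lemma and Propositions~\ref{pro:NS} and~\ref{pro:two}(b). \qed

\appendix
\section{Construction of the projection}
\noindent
We use the classical representation of a function by the integral of its gradient over a cone, due to Sobolev and Calder\'on \cite{Cal}.

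\begin{proof}[Proof of Proposition~\ref{pro:P}]
Since $\Omega$ is Lipschitz, $\overline\Omega$ is covered by finitely many bounded open sets $U_j$, each with an open cone $\Gamma_j$ with vertex $0$, such that
\begin{equation}\label{eq:cone}
y\in U_j\cap\Omega,\quad x\in U_j,\quad x-y\in\Gamma_j\quad\Longrightarrow\quad x\in\Omega .
\end{equation}
Indeed, take $U_0=\Omega$ with any cone. In a chart in which $\Omega$ is the region above a graph with Lipschitz constant $\Lambda$, take $\Gamma_j=\{y_3>\Lambda|(y_1,y_2)|\}$.

Choose $\eta_j\in C_0^\infty(U_j)$ with $\sum_j\eta_j^2=1$ on $\Omega$. Choose smooth functions $\zeta_j$ on the unit sphere $\mathbb S^2$ with support in $\Gamma_j$ and integral $1$. For a matrix field $F$ on $\Omega$ and $x\in\R^3$ let
\[
K_jF(x):=\int_\Omega F(y)\,\frac{x-y}{|x-y|^3}\,\zeta_j\Big(\frac{x-y}{|x-y|}\Big)\,\mathrm dy,
\qquad
TF:=\sum_j\eta_j\,K_j\big(\eta_jF+K_jF\otimes\nabla\eta_j\big).
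\]

On $\Omega$ we have $|K_jF|\le c\,MF$. The operator $\nabla K_j$ is convolution with a distribution that is homogeneous of degree $-3$ and smooth away from the origin. Hence $T$ maps $L^r(\Omega)$ boundedly into $W^{1,r}(\R^3)$, and $\norm{\nabla TF}_{r,w}\le c\norm F_{r,w}$ for $w\in\Ap_r$. By \eqref{eq:cone}, every summand of $TF$ vanishes outside $\Omega$. As $\Omega$ is Lipschitz, this means that $TF\in W_0^{1,r}(\Omega)$.

For $v\in C_0^\infty(\Omega;\R^3)$, polar coordinates give
\[
K_j\nabla v(x)=\int_{\mathbb S^2}\zeta_j(e)\int_0^\infty\nabla v(x-te)\,e\,\mathrm dt\,\mathrm de=v(x).
\]
Consequently $T\nabla v=\sum_j\eta_jK_j\nabla(\eta_jv)=\sum_j\eta_j^2v=v$. By density this holds for all $v\in W^{1,r}_0(\Omega;\R^3)$. In view of \eqref{eq:Bog}, the operator
\[
PF:=TF-\Bog\dv TF
\]
has all the required properties.
\end{proof}

\end{document}
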